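\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{exas}[thm]{Examples}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ee}{\mathrm e}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Nn}{\mathcal N}

\begin{document}

\title{A characterization of large minimal exact covers\\ by Beatty sequences with distinct densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fraenkel's conjecture, recently proved by Tan and Zhang, describes the partitions of $\Z$ into $m\geq 3$ Beatty sequences with distinct densities. In 2005, Graham and O'Bryant proposed a stronger statement, the Covering Fraenkel Conjecture. It concerns families of Beatty sequences with distinct densities which cover every integer the same number of times, and in which no proper subfamily has an integer total density. It predicts that the densities are $\delta 2^a/(2^m-1)$ modulo $1$, and it also predicts the shifts. We prove this conjecture with at most finitely many exceptions. In particular, it holds as soon as the number of sequences or their common period exceeds an absolute constant, whatever the multiplicity of the cover.
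\end{abstract}

\section{Introduction}

In a periodic balanced sequence, the positions of each letter form a Beatty sequence \cite{mh}. Balanced sequences over $m$ letters are therefore closely tied to partitions of $\Z$ into $m$ Beatty sequences. Fraenkel's conjecture \cite{af,agh} asserts that if $m\geq3$ and the densities in such a partition are distinct, then they are the numbers $2^a/(2^m-1)$, $0\le a<m$. Graham \cite{rg} excluded irrational densities. Tijdeman \cite{rt} reached $m=6$, and Bar\'at and Varj\'u \cite{bv} reached $m=7$. Paquin and Vuillon \cite{pv} proved the conjecture for episturmian sequences over any alphabet. A complete proof was given in 2026 by Tan and Zhang \cite{tz}.

One can also let every position carry $c$ letters, each letter remaining balanced. This leads to exact $c$-fold covers by Beatty sequences. Call such a cover \emph{minimal} if no nonempty proper subfamily has an integer total density; every partition is minimal. Graham and O'Bryant \cite{go} showed that multiplying Fraenkel's densities by a unit modulo $2^m-1$ gives new exact covers, which we call Fraenkel covers. Their Covering Fraenkel Conjecture \cite[Conjecture 1.4]{go} states that these are the only minimal exact covers by $m\geq3$ Beatty sequences with distinct rational densities. They proved it for $m\leq5$. They also obtained it when the common denominator $q$ is prime to one of the numerators and sufficiently large, but their bounds on $q$ grow with $m$. The theorem of Tan and Zhang concerns the case $c=1$. Its proof starts from the smallest numerator and relies on the fact that the numerators add up to at most $q$. No such bound is available for multiple covers, where $c$ can be as large as $m-1$.

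We prove that the Covering Fraenkel Conjecture has at most finitely many exceptions, over all values of $m$, $q$ and $c$ together (Theorem \ref{main}). In fact, the hypotheses are needed only for the sequences whose density has the largest denominator (Theorem \ref{layer}). We do not prove that the set of exceptions is empty. Our threshold is effective, but far too large for a computer search. The proof is independent of \cite{tz}.

After the preliminaries, we study the set $P$ of numerators belonging to the largest denominator $q$. A Fourier identity from \cite{go} shows that, for each $x\in P$, the numbers $1/j$ with $j\ge2$ and $x/j\in\pm P$ modulo $q$ add up to nearly $1$ or more. We draw an edge labelled $j$ from $x$ to $x/j$. Minimality implies that, after few edges are deleted, the labels behave like ratios of rational numbers. From this we obtain, in turn:
\begin{itemize}
\item[a)] a closed part of the graph in which the labels have no large prime factors;
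\item[b)] the fact that, in this part, nearly all the labels along a directed cycle are powers of $2$;
\item[c)] a whole orbit of multiplication by $2$, which turns out to be all of $P$.
\end{itemize}

\section{Preliminaries}

We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and $\ee(x)=\exp(2\pi i x)$. For $0<\alpha<1$ and $\beta$ real, the \emph{Beatty sequence} of \emph{density} $\alpha$ is
$$B(\alpha,\beta)=\{\lfloor (k+\beta)/\alpha\rfloor : k\in\Z\}.$$
Its indicator function at $n$ equals
$$\lfloor\beta-n\alpha\rfloor-\lfloor\beta-(n+1)\alpha\rfloor=\alpha+\{\beta-(n+1)\alpha\}-\{\beta-n\alpha\}.$$
If $\alpha=p/q$ in lowest terms, we call $q$ the \emph{denominator} of the sequence. The sequence then depends on $\beta$ only through $\lfloor q\beta\rfloor$ modulo $q$, and we always choose $q\beta\in\frac12+\Z$.

\begin{defi}
A finite family of Beatty sequences is an \emph{exact cover} if every integer belongs to the same number of its members. A family is \emph{minimal} if no nonempty proper subfamily has densities adding up to an integer.
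\end{defi}

A bounded sequence with constant differences is constant. Hence the $B(\alpha_i,\beta_i)$ form an exact cover if and only if
\begin{equation}\label{saw}
\sum_i\{n\alpha_i+\beta_i\}\quad\text{does not depend on } n\in\Z.
\end{equation}

\begin{defi}
Let $m\geq3$ and $q=2^m-1$, and let $\delta,\gamma$ be integers with $\gcd(\delta,q)=1$. The associated \emph{Fraenkel cover} is the family
$$B\left(\left\{\frac{2^a\delta}{q}\right\},\ \frac12+\frac{2^a\gamma}{q}\right),\qquad 0\leq a<m.$$
\end{defi}

Since $\{x+\frac12\}=\{2x\}-\{x\}+\frac12$, the sum (\ref{saw}) telescopes for this family, which is therefore an exact cover. It is minimal by the uniqueness of binary expansions.

\begin{exa}
For $m=3$, $\delta=1$, $\gamma=0$, the three sequences are the classes $\{3\}$, $\{1,5\}$ and $\{0,2,4,6\}$ modulo $7$. They encode the balanced sequence $(1213121)^\omega$. For $m=5$ and $\delta=3$, the densities are $3/31$, $6/31$, $12/31$, $24/31$, $17/31$, and every integer is covered twice.
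\end{exa}

\begin{rem}
The statement in \cite{go} allows any odd $q$ modulo which $2$ has order $m$. If $q<2^m-1$, the binary expansion of $q$ contradicts minimality. So the families predicted there are exactly the Fraenkel covers.
\end{rem}

The next lemma is a form of the covering criterion of \cite{go}.

\begin{lem}\label{fourier}
Let $q$ be the largest denominator among the members of rational density of an exact cover. Suppose that the members of denominator $q$ are $B(p/q,\beta_p)$, $p\in P$, with distinct numerators, and put $z_p=\ee(\beta_p)$. Then $z_p^q=-1$ and, for every unit $t$ modulo $q$,
\begin{equation}\label{exact}
\sum_{p\in P}\frac{z_p^{\,j_p}}{\sin(\pi j_p/q)}=0,
\end{equation}
where $j_p$ is any integer with $j_pp\equiv t \pmod q$.
\end{lem}

\begin{proof}
For $\theta\notin\Z$, consider the mean value over $n$ of $\{n\alpha+\beta\}\ee(-n\theta)$. It vanishes unless $\theta\equiv j\alpha\pmod 1$ for an integer $j$. In that case it equals $i\ee(j\beta)/(2\pi j)$ if $\alpha$ is irrational, by equidistribution. If $\alpha$ has denominator $q$, it equals
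$$\frac{\ee(j\beta)}{q}\sum_{k=0}^{q-1}\frac{k+1/2}{q}\,\ee\Big(-j\,\frac{k+1/2}{q}\Big)=\frac{i\,\ee(j\beta)}{2q\sin(\pi j/q)}.$$
Apply this to (\ref{saw}) with $\theta=t/q$. Only the members of denominator $q$ contribute.
\end{proof}

Covers with irrational densities are studied in \cite{rg,ph}. We need only a simple fact about them.

\begin{lem}\label{irr}
If an exact cover has an irrational density, then two of its members have densities that are equal or add up to $1$.
\end{lem}

\begin{proof}
On the $\Q$-span of $1$ and the densities, take a nonzero linear form $\psi$ with $\psi(1)=0$. Choose a member whose density $\alpha$ has the least nonzero $|\psi(\alpha)|$. By the mean values above with $\theta=\alpha$, another member has a density $\alpha'$ with $\alpha\equiv j\alpha'\pmod 1$. Then $\psi(\alpha)=j\psi(\alpha')$, so $j=\pm1$.
\end{proof}

The letter $\ell$ denotes a prime and $v_\ell$ the $\ell$-adic valuation. The \emph{height} of a positive fraction $a/b$ in lowest terms is $\max(a,b)$. The \emph{weight} of a set of positive integers is the sum of their reciprocals. An integer is \emph{$s$-smooth} if it has no prime factor larger than $s$.

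We use two standard estimates. Rankin's bound with exponent $1/\log Y$ gives, for large $Y$,
\begin{equation}\label{rankin}
\sum_{j>Z,\ j\ Y\text{-smooth}}\frac1j\ \ll\ (\log Y)^3\exp\Big(-\frac{\log Z}{\log Y}\Big).
\end{equation}
Next, the $s$-smooth multiples of $\ell$ have weight at most $\frac1\ell\prod_{\ell'\leq s}(1-1/\ell')^{-1}$. For $s=\ell\geq5$, the product is at most $3\prod_{k=5}^{\ell}\frac{k}{k-1}=\frac{3\ell}4$. Together with Mertens' theorem, this gives an integer $s_0\geq5$ such that
\begin{equation}\label{34}
\begin{gathered}
\text{the $s$-smooth multiples of $\ell$ have weight at most $3/4$}\\
\text{if $s=\ell\geq5$, or if $\ell\geq s_0$ and $s\leq\ell^2$.}
\end{gathered}
\end{equation}
Estimates of this kind for the largest prime are familiar from disjoint covering systems \cite{bff}.

In a directed graph, \emph{walks}, \emph{paths} and \emph{cycles} may use edges in either direction unless they are called directed. Paths and cycles do not repeat vertices. We recall the ball-growing lemma of \cite{lr,gvy}, with its proof.

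\begin{lem}\label{balls}
Let a graph with $n$ vertices have nonnegative edge lengths of total at most $T$, where $T>0$. One can delete at most $6T\log(n+1)$ edges so that each remaining component has a rooted spanning tree in which every vertex is at distance less than $1/3$ from the root.
\end{lem}

\begin{proof}
Fix a vertex. Let $U(r)$ be $T/n$, plus the length of the edges inside the ball of radius $r$ about it, plus the parts within distance $r$ of the edges leaving the ball. Then $U$ is nondecreasing, and $U'(r)$ is the number of edges leaving the ball for all but finitely many $r$. Since $T/n\leq U\leq (n+1)T/n$, this number is at most $3U(r)\log(n+1)$ for some $r<1/3$. Delete the edges leaving that ball, set the ball aside, and repeat in the rest of the graph. The values of $U$ used add up to at most $2T$.
\end{proof}

Finally, let $\Nn$ be a finite set of positive integers. For an integer $g\geq1$ and a set of primes $R$, put
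$$\Nn(g,R)=\{N\in\Nn:\ g\mid N,\ \text{and $N/g$ is prime to $R$}\}.$$

\begin{lem}\label{halve}
If $j$ is prime to $R$ and $\ell\mid j$, then one of $\Nn(gj,R)$ and $\Nn(g,R\cup\{\ell\})$ has at most half as many elements as $\Nn(g,R)$.
\end{lem}

\begin{proof}
They are disjoint subsets of $\Nn(g,R)$.
\end{proof}

\section{Minimal exact covers}

Two examples show the role of the hypotheses.

\begin{exas}\leavevmode
\begin{itemize}
\item[1)] The residue classes modulo $q$ form a minimal exact cover, with equal densities.
\item[2)] The sequences $B(p/21,1/2)$, $p\in\{1,2,4,8,16,11\}$, form an exact cover with distinct densities. It is not minimal, since $1+4+16=21$. The same construction gives an exact cover for every odd denominator.
\end{itemize}
\end{exas}

Up to and including Proposition \ref{orbit}, $P$ is a nonempty set of units modulo $q$ such that
\begin{itemize}
\item[a)] $P\cap(-P)=\emptyset$;
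\item[b)] no nonempty proper subset of $P$ has sum $0$ modulo $q$;
\item[c)] (\ref{exact}) holds for all units $t$, for some numbers $z_p$ with $z_p^q=-1$.
\end{itemize}
We assume that $q$ is sufficiently large. Implied constants are absolute, and $o(1)$ refers to $q\to\infty$, uniformly in $P$, in the $z_p$ and in the residues considered.

\begin{nota}
We put
$$\lambda=\log q,\quad L=(\log\lambda)^3,\quad \varepsilon=L^{-1/2},\quad J=\exp L,\quad y=L^5,\quad J_1=\exp(\log^2y).$$
Thus $\log J_1\ll(\log\log\lambda)^2$, and $L$, $y$, $J_1$ are all $\lambda^{o(1)}$.

Let $Q=P\cup(-P)$. For $p\in P$, put $\sigma(\pm p)=\pm1$ and $z(\pm p)=z_p^{\pm1}$. Outside $Q$, put $\sigma=z=0$. For a unit $t$, the quotient $t/j$ is taken modulo $q$, and only integers $j$ prime to $q$ are considered. Let
$$D(t)=\{j:\ 2\leq j<q/2,\ t/j\in Q\},\qquad \E(h)=\sum_{p\in P}\|hp/q\|^2 .$$
Different elements of $D(t)$ give different pairs $\pm t/j$.
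\end{nota}

We first express hypothesis b) in terms of $\E$, by the classical cosine product for subset sums \cite{eh}.

\begin{lem}\label{energy}
We have $\sum_{h\not\equiv0}\exp(-\E(h))\geq1/10$, the sum being over residues modulo $q$.
\end{lem}

\begin{proof}
Let $r(s)$ be the number of subsets of $P$ with sum $s$, and let $\mu=2^{|P|}/q$. Fourier inversion gives
$$|r(s)/\mu-1|\leq\sum_{h\not\equiv0}\prod_{p\in P}|\cos(\pi hp/q)|\leq\sum_{h\not\equiv0}\exp(-\E(h)).$$
If the lemma fails, then $9/11<r(s)/r(0)<11/9$ for all $s$. As $r(0)\in\{1,2\}$, the function $r$ is constant. Then $\prod_p(1+\ee(p/q))=0$, which is impossible for units modulo $q>2$.
\end{proof}

\begin{lem}\label{tail}
For every unit $t$, the elements of $D(t)$ larger than $J$ have weight $O(1/\lambda)$.
\end{lem}

\begin{proof}
By dyadic summation, it suffices to show that $D(t)$ has $O(X/\lambda^2)$ elements $j\leq X$, for $J\leq X\leq q$. By Lemma \ref{energy}, some $h\not\equiv0$ has $\E(h)\leq2\lambda$. So at most $2\lambda X^{2/3}$ of these $j$ satisfy $\|h(t/j)/q\|>X^{-1/3}$. Each of the others divides an integer $N\equiv ht\pmod q$ with $|N|\leq qX^{2/3}$. There are at most $3X^{2/3}$ such $N$. None is zero, and each has at most $3\lambda$ prime factors.

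Put $Y=\lambda^{20}$ and write $j=su$, where $s$ is the largest $Y$-smooth divisor of $j$. Given $N$, there are at most $(3\lambda+1)^{\log X/\log Y}\leq X^{1/10}$ choices for $u$. Hence at most $3X^{13/15}$ of the remaining $j$ have $s\leq X^{1/10}$. By (\ref{rankin}), the number of all $j\leq X$ with $s>X^{1/10}$ is
$$\ll X(\log\lambda)^3\exp\big(-(\log\lambda)^2/200\big).$$
All three bounds are $O(X/\lambda^2)$.
\end{proof}

In (\ref{exact}), take $|j_p|<q/2$ and multiply by $\sin(\pi/q)$. For $1\le j<q/2$, the ratio $\sin(\pi/q)/\sin(\pi j/q)$ is at most $\pi/(2j)$ and equals $1/j+O(j/q^2)$. By Lemma \ref{tail}, for every unit $t$,
\begin{equation}\label{approx}
\sum_{1\leq j\leq J}\frac{\sigma(t/j)\,z(t/j)^j}{j}=O(1/\lambda).
\end{equation}

Let $\G$ be the directed graph whose vertices are the elements of $Q$, with $x$ and $-x$ identified, and which has an edge from $x$ to $x/j$, with \emph{label} $j$, for each $j\in D(x)$, $j\leq J$. Taking $t=x$ in (\ref{approx}) shows that
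\begin{equation}\label{out}
\text{the labels leaving any vertex of $\G$ have weight at least $1-O(1/\lambda)$.}
\end{equation}
The \emph{gain} of a walk is the product of its labels, with exponent $-1$ for the edges used backwards. A walk of gain $g$ from $x$ to $x'$ gives $x\equiv\pm gx'\pmod q$. We will often use the following fact about positive fractions whose terms are prime to $q$:
\begin{equation}\label{height}
\text{if $g\equiv\pm1\pmod q$ and $g$ has height less than $q/2$, then $g=1$.}
\end{equation}

Call \emph{obstacle} a cycle of gain different from $1$, or a path whose gain has height at least $q$. The next lemma says that few edges meet all the obstacles. The count in its first part is modelled on the count of frequencies by digit changes in \cite{cdg}.

\begin{lem}\label{cut}
Let $2\leq X\leq J$ and $n\geq1$.
\begin{itemize}
\item[a)] Consider obstacles $C$ with at most $n$ edges and with labels at most $X$. Give them coefficients $c_C\geq0$ such that $\sum_{C\ni f}c_C\leq1$ for every edge $f$. Then $\sum_Cc_C\ll X^3\log(nX)$.
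\item[b)] A subgraph of $\G$ with $n$ vertices and labels at most $X$ has a set $F$ of $O(X^3\log^2(nX))$ edges with the following property. The gain of any walk in the subgraph that avoids $F$ depends only on its endpoints, and has height less than $q$.
\end{itemize}
\end{lem}

\begin{proof}
a) For $p\in P$, let $\theta_p(h)\in(-\frac12,\frac12]$ be congruent to $hp/q$ modulo $1$. If $f$ is an edge of label $j$ from $p$ to $p'$, with $p\equiv sjp'$ and $s=\pm1$, put
$$\kappa_f(h)=sj\,\theta_{p'}(h)-\theta_p(h).$$
This is an integer, and $|\kappa_f(h)|\leq X$ if $j\leq X$.

The values $\kappa_f(h)$ on the edges of an obstacle $C$ determine $h$. Indeed, suppose that $h$ and $h'$ give the same values. The integers $d_p=q(\theta_p(h)-\theta_p(h'))$ satisfy $|d_p|<q$, and $|d_p|=j|d_{p'}|$ along the edges of $C$. If $C$ is a cycle of gain different from $1$, they vanish on $C$. If $C$ is a path of gain $a/b$ in lowest terms, then $a$ divides the first of them and $b$ divides the last, so one of these two vanishes. As $d_p\equiv(h-h')p\pmod q$, we get $h\equiv h'$.

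Let $w(h)$ be the number of edges $f$ of label at most $X$ with $\kappa_f(h)\neq0$, and let $w_C(h)$ be the number of those in $C$. For such an edge, Cauchy--Schwarz gives $\theta_p^2+\theta_{p'}^2\geq1/(2X^2)$. A vertex meets at most $2X$ edges of label at most $X$. Therefore
$$4X^3\E(h)\geq w(h)\geq\sum_Cc_Cw_C(h).$$
Let $T=\sum_Cc_C>0$. By Lemma \ref{energy}, convexity, and the injectivity just proved,
$$\frac1{10}\leq\sum_C\frac{c_C}T\sum_{h\not\equiv0}\exp\Big(-\frac{Tw_C(h)}{4X^3}\Big)\leq\Big(1+2X\exp\Big(-\frac{T}{4X^3}\Big)\Big)^n-1 .$$
This gives $T\ll X^3\log(nX)$.

b) By a) and linear programming duality, the edges of the subgraph can be given nonnegative lengths, of total $O(X^3\log(nX))$, so that every obstacle in it has length at least $1$. Let $F$ consist of the edges of length at least $1/3$ and of the edges then deleted by Lemma \ref{balls}. In a remaining component, every path in the spanning tree has length less than $2/3$, and every fundamental cycle has length less than $1$. None of them is an obstacle. So all closed walks in the component have gain $1$, and any walk has the gain of the tree path with the same endpoints.
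\end{proof}

Our next aim is Proposition \ref{smooth}, which removes the primes larger than $y$. Call a vertex \emph{rough} if, among the labels leaving it, those that are not $y$-smooth have weight at least $\varepsilon$. Define a subgraph $\Gamma$ of $\G$ as follows. At a rough vertex, keep the outgoing edges whose labels are not $y$-smooth. At any other vertex, keep those whose labels are $y$-smooth and at most $J_1$. By (\ref{rankin}) and (\ref{out}),
\begin{equation}\label{kept}
\begin{gathered}
\text{at a vertex that is not rough, the discarded labels have weight}\\
\text{at most $2\varepsilon$, and the kept labels have weight at least $1-3\varepsilon$.}
\end{gathered}
\end{equation}
The multiples of $\ell$ up to $J$ have weight at most $(1+L)/\ell$, and $2(1+L)L^{-7/4}<\varepsilon$. Hence
\begin{equation}\label{avoid}
\begin{gathered}
\text{if a set of primes $R$ has weight at most $2L^{-7/4}$, then every}\\
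\text{vertex has an outgoing edge in $\Gamma$ whose label is prime to $R$.}
\end{gathered}
\end{equation}

Let $F$ be given by Lemma \ref{cut} b) for $\Gamma$, so that $\log|F|\ll L$. A directed walk in $\Gamma$ avoiding $F$ has gain less than $q$, and so has at most $2\lambda$ edges.

A \emph{lap} is a directed walk in $\Gamma$ which has gain at least $q$ and ends with an edge of $F$, and of which no shorter initial segment has both properties. Every infinite directed walk begins with a lap. A lap consists of three parts: the part up to and including its previous edge in $F$ (possibly empty), a part avoiding $F$, and its last edge. The first two parts have gain less than $q$, so a lap has at most $5\lambda$ edges.

The laps from a given vertex have at most $(2|F|+1)|F|$ different gains. Indeed, the last edge of the first part determines the gain of that part up to sign modulo $q$, which leaves at most two values. The last edge of the lap then determines the remaining gain.

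Call a label \emph{heavy} if it is not $L^3$-smooth.

\begin{lem}\label{lap}
Let $R$ be a set of primes of weight at most $L^{-7/4}$. From every vertex there is a lap whose labels are prime to $R$, and of which only $O(L)$ labels are heavy.
\end{lem}

\begin{proof}
Let $\Nn$ be the set of gains of laps from this vertex. We build the lap step by step, sometimes enlarging $R$, and we write $g$ for the current gain. Choose by (\ref{avoid}) an outgoing label $j$ prime to $R$. If $j$ is not heavy, follow the edge; this does not enlarge $\Nn(g,R)$. If $j$ has a prime factor $\ell>L^3$, either follow the edge, or stay and add $\ell$ to $R$. By Lemma \ref{halve}, we can choose so that $|\Nn(g,R)|$ is at least halved.

After $\lfloor\log_2|\Nn|\rfloor+1=O(L)$ such choices, $\Nn(g,R)$ would be empty. But $R$ would still have weight at most $2L^{-7/4}$. By (\ref{avoid}), the walk could then be completed to a lap by labels prime to $R$, and its gain would lie in $\Nn(g,R)$. So there are fewer choices than this, and the construction ends with the required lap.
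\end{proof}

Call a walk in $\Gamma$ \emph{light} if it has at most $\lambda^{3/2}$ steps, of which at most $\lambda^{1/5}$ have heavy labels. For a positive rational $g$, put $g^*=\prod_{\ell>y}\ell^{v_\ell(g)}$.

\begin{lem}\label{pivot}
There is a set $R_0$ of at most $6L^3$ primes larger than $y$ with the following property. If two light walks with the same endpoints have gains $g_1$ and $g_2$, and if $g_1^*$ and $g_2^*$ are integers prime to $R_0$, then $g_1^*=g_2^*$.
\end{lem}

\begin{proof}
Consider all quotients $r$ of the gains of two light walks with the same endpoints. Each satisfies $r\equiv\pm1\pmod q$. Write $r=r'r''$, where $r'$ involves the primes up to $L^3$ and $r''$ the others. The exponents in $r'$ are at most $\lambda^2$ in absolute value, and $r''$ has height at most $\exp(\lambda^{1/4})$.

Let $d=\lceil6L^3\rceil$, and suppose that $r_1^*,\dots,r_d^*$ are multiplicatively independent. The products $\prod r_i^{a_i}$ with integers $0\leq a_i\leq\lambda^{1/2}$ are then distinct, and there are at least $\lambda^{3L^3}$ of them. Their parts on the primes up to $L^3$ take at most $(2d\lambda^{5/2}+1)^{L^3}<\lambda^{3L^3}$ values. So two of them have a quotient different from $1$ and of height at most $\exp(d\lambda^{3/4})<q/2$. This contradicts (\ref{height}).

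Thus the exponent vectors of the $r^*$ span a space of dimension less than $d$. Take for $R_0$ a set of fewer than $d$ coordinates onto which this space projects injectively.
\end{proof}

\begin{prop}\label{smooth}
There is a vertex from which no directed walk in $\Gamma$ reaches a rough vertex.
\end{prop}

\begin{proof}
Suppose the contrary. We first show that every vertex $x$ has a \emph{connection}: a walk from $x$ to a rough vertex, with $y$-smooth labels, with at most $\lambda^{1+o(1)}$ steps, and with at most $\lambda^{o(1)}$ heavy labels.

For each vertex $v$, fix a lap $\pi_v$ given by Lemma \ref{lap} with $R=\emptyset$. Follow a directed walk $x=x_0,x_1,\dots$ towards a rough vertex, and stop at the first $x_k$ such that $\pi_{x_k}$ contains a rough vertex. For $i<k$, the edge from $x_i$ to $x_{i+1}$ and the edges of $\pi_{x_i}$ have $y$-smooth labels at most $J_1$. Each of these laps contains an obstacle with at most $5\lambda$ edges: either a directed cycle, or the lap itself if it repeats no vertex. By Lemma \ref{cut} a), at most $K_0\ll J_1^3\log(\lambda J_1)=\lambda^{o(1)}$ of them can be pairwise vertex-disjoint.

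If $k\geq1$, join two indices $i,i'<k$ when $|i-i'|=1$ or when their laps share a vertex. On a shortest path from $0$ to $k-1$, the laps of alternate indices are pairwise disjoint, so the path has at most $2K_0$ indices. It yields a walk from $x$ to $x_k$ made of $O(K_0)$ single edges and pieces of laps. Continuing along $\pi_{x_k}$ to its first rough vertex gives a connection. If $k=0$, this last piece suffices.

Now fix a vertex $x$. Let $\Nn$ be the set of integers prime to $R_0$ of the form $g^*$, where $g$ is the gain of a light walk from $x$ to the head of an edge of $F$. By Lemma \ref{pivot}, $|\Nn|\leq|F|$.

Start with $R=R_0$ and a connection from $x$, and write $g$ for the gain of the current walk. At the rough vertex where the walk ends, choose by (\ref{avoid}) a label $j$ in $\Gamma$ prime to $R$. It has a prime factor $\ell>y$. Either add $\ell$ to $R$, or follow the edge and then a connection. The second option multiplies $g^*$ by $j^*$, so $g^*$ remains an integer prime to $R_0$. By Lemma \ref{halve}, we can choose so that $|\Nn(g^*,R)|$ is at least halved.

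After $O(L)$ rounds, $\Nn(g^*,R)$ is empty. Throughout, $R$ has weight at most $(6L^3+O(L))/y\leq L^{-7/4}$. Finish the walk with a lap given by Lemma \ref{lap} for this $R$. The whole walk is light, and it provides an element of $\Nn(g^*,R)$. This is a contradiction.
\end{proof}

By Proposition \ref{smooth}, $\Gamma$ has a strongly connected component $H$ which contains no rough vertex and which no edge of $\Gamma$ leaves. Let $V$ be its vertex set. Its labels are $y$-smooth and at most $J_1$, and (\ref{kept}) holds at each of its vertices.

A directed path in $H$ has at most $(|F|+1)(2\lambda+1)=\exp(O(L))$ edges. So its gain is a $y$-smooth integer whose exponents are at most $\exp(O(L))$. The gain and the first vertex determine the last vertex. Hence $\log|V|\ll yL$. Let $F_1$ be given by Lemma \ref{cut} b) for $H$, and put $K=|F_1|$. Then
\begin{equation}\label{K}
\log K\ll\log^2y,\qquad\text{so that } K=\lambda^{o(1)}.
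\end{equation}

The primes from $5$ to $y$ will be handled by (\ref{34}). That estimate fails for the prime $3$, since the $3$-smooth multiples of $3$ have weight exactly $1$. The next two lemmas deal with this case by using the phases $z(x)$.

Let $\tau(t)$ be the weight of the elements of $D(t)$ that are not $3$-smooth. By Lemma \ref{tail},
\begin{equation}\label{tau}
\tau(t/k)\leq k\,\tau(t)+O(1/\lambda)\qquad\text{for $k\leq L$ prime to $q$}.
\end{equation}
The $3$-smooth integers larger than $J$ have weight $O(J^{-1/2})$, so (\ref{approx}) gives
\begin{equation}\label{23}
\sum_{j\ 3\text{-smooth}}\frac{\sigma(t/j)\,z(t/j)^j}{j}=O\big(\tau(t)+1/\lambda\big).
\end{equation}

Call $x\in V$ \emph{plain} if all the labels leaving $x$ in $H$ are $3$-smooth. In that case $\tau(x)\leq3\varepsilon$. Put $A=\lfloor\frac14\log_2L\rfloor$, so that $2^A\leq\varepsilon^{-1/2}$ and $A\to\infty$. The \emph{successor} of $x\in V$ is $x/2^a$, where $a$ is the least integer in $[1,A]$ with $2^a\in D(x)$, if there is one. It is reached by an edge of $H$. By the minimality of $a$, two different vertices never have the same successor. An \emph{end} is a plain vertex without a successor.

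\begin{lem}\label{ends}
Let $x$ be an end.
\begin{itemize}
\item[a)] For each fixed $3$-smooth $k$, we have $3k\in D(x)$ once $q$ is large enough in terms of $k$. In particular $\gcd(q,6)=1$.
\item[b)] If $\tau(8x)\leq\varepsilon^{1/3}$, then neither $x/3$ nor $x/9$ is the successor of a plain vertex.
\end{itemize}
\end{lem}

\begin{proof}
a) Take $t=x$ in (\ref{23}). The term $j=1$ has modulus $1$, the other powers of $2$ contribute $o(1)$, and the $3$-smooth multiples of $3$ have total weight $1$. So the triangle inequality is an equality up to $o(1)$. For each fixed $3$-smooth $k$, this forces $x/(3k)\in Q$ and
\begin{equation}\label{aligned}
\sigma\big(x/(3k)\big)\,z\big(x/(3k)\big)^{3k}=-\sigma(x)z(x)+o(1).
\end{equation}

b) We first show that the signs in (\ref{aligned}) agree. Fix $n\geq2$. For $1\leq b\leq n+1$, put $u_b=x/(2^n3^b)$, so that $u_{b-1}=3u_b$. Consider the row of elements $\sigma(2^au_b)2^au_b\in P$, $0\leq a\leq n$. Let $n_b^+$ and $n_b^-$ be the sums of the $2^a$ with positive and with negative sign. Then $n_b^++n_b^-\geq7$, and the subset sums of the row are the $\nu u_b$ with $-n_b^-\leq \nu\leq n_b^+$. The rows are disjoint and contain neither $x$ nor $-x$. If $n_b^+\geq3$ and $n_{b-1}^-\geq1$, the relation $3u_b-u_{b-1}=0$ gives a nonempty proper subset of $P$ with sum $0$. So $n_b^+\geq3$ implies $n_{b-1}^-=0$, and hence $n_{b-1}^+\geq3$. The same holds with the signs exchanged. Starting from $b=n+1$, we see that all the signs in rows $1,\dots,n$ agree.

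For $0\leq a\leq3$, put
$$S_a=\sum_{k\ 3\text{-smooth}}\frac{\sigma\big(x/(3k)\big)\,z\big(x/(3k)\big)^{2^ak}}{k}.$$
By (\ref{aligned}) and the agreement of the signs, $z(x/(3k))^k/z(x/3)$ is within $o(1)$ of a cube root of unity, for each fixed $k$. Raising to the power $2^a$ either fixes all cube roots of unity or conjugates all of them. Since the weights $1/k$ are summable, $|S_a|=|S_0|+o(1)$. By (\ref{tau}), $\tau(2^ax/3)=o(1)$ for $0\leq a\leq3$. Thus (\ref{23}) at $x/3$ gives $S_0=o(1)$, and so $S_a=o(1)$.

We claim that $2^ax/3^b\notin Q$ for $a=1,2,3$ and each fixed $b\geq1$. We use induction on $a$, taking $t=2^ax/3$ in (\ref{23}). The terms with $2^a\mid j$ add up to $2^{-a}S_a=o(1)$. The terms with $0<v_2(j)<a$ add up to $o(1)$, since each fixed one vanishes by the induction hypothesis. So the terms with $j$ a power of $3$ also add up to $o(1)$. If the first nonzero one has $j=3^i$, their sum has modulus at least $3^{-i}/2$. Hence each fixed one vanishes, which proves the claim.

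Suppose now that $x/3^i$, with $i\in\{1,2\}$, is the successor of a plain vertex $t=2^ax/3^i$. By the claim, $4\leq a\leq A$, and $3\cdot2^{a-3}\notin D(t)$ because $8x/3^{i+1}\notin Q$. The powers of $2$ in $D(t)$ are at least $2^a$. So the labels leaving $t$ in $H$ have weight at most
$$2^{1-a}+1-\tfrac83\,2^{-a}\leq1-\tfrac23\,\varepsilon^{1/2}<1-3\varepsilon,$$
contrary to (\ref{kept}).
\end{proof}

Call a directed cycle \emph{binary} if its labels are powers of $2$, and put $b_0=2\log_2|V|+3$.

\begin{lem}\label{three}
From every vertex of $H$, some directed walk with gain $g$ satisfying $v_3(g)\leq b_0$ reaches either a vertex that is not plain or a vertex of a binary cycle.
\end{lem}

\begin{proof}
Suppose that this fails for some vertex. For $b\leq b_0$, let $V_b$ be the set of vertices reached from it by directed walks with $v_3(g)\leq b$. All of them are plain. Starting from a vertex of $V_b$ and taking successors, we stay in $V_b$ and stop at an end. Call this sequence the \emph{chain} of the vertex. Let $E_b$ be the set of ends $x\in V_b$ with $\tau(8x)\leq\varepsilon^{1/3}$.

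Let $x\in V_b$ be an end, and let $i\in\{1,2\}$ with $b+i\leq b_0$. By Lemma \ref{ends} a), $x/3^i\in V_{b+i}$, and its chain begins with three edges of label $2$. If this chain stops at $x'$, it therefore contains $2^ax'$ for some $3\leq a\leq A+2$. By (\ref{tau}),
$$\tau(8x')\leq3\varepsilon\,2^A+O(1/\lambda)\leq\varepsilon^{1/3}.$$
So $x'\in E_{b+i}$. In particular $E_1$ is not empty.

Let $b+2\leq b_0$. The vertices $x/3$ and $x/9$, for $x\in E_b$, are all distinct: an equality $x/3=\pm x'/9$ would give $x=\pm x'/3$, which has a successor. By Lemma \ref{ends} b), none of them is the successor of a plain vertex. Since the successor map is injective, their chains are disjoint. Hence $|E_{b+2}|\geq2|E_b|$. With $k=\lfloor\log_2|V|\rfloor+1$, we get $|E_{1+2k}|\geq2^k>|V|$, which is absurd.
\end{proof}

We can now show that odd primes are rare.

\begin{prop}\label{rare}
A directed path in $H$ that avoids $F_1$ has at most $\lambda^{o(1)}$ labels that are not powers of $2$.
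\end{prop}

\begin{proof}
Call a directed walk in $H$ \emph{free} if it avoids $F_1$. By Lemma \ref{cut} b), there is a function $\phi:V\to\Q_{>0}$ such that every edge outside $F_1$ from $x$ to $x'$ has label $\phi(x')/\phi(x)$. In particular, free walks are paths. Call \emph{exit} the tail of an edge of $F_1$. Every infinite directed walk in $H$ meets an exit, and it is free until then. We use the following observation.

\smallskip\noindent
$(*)$ \emph{Suppose that from every vertex some free path with gain $g$ satisfying $v_\ell(g)\leq b$ reaches an exit. Then every free path has at most $K(b+1)$ labels divisible by $\ell$.}

\smallskip\noindent
Indeed, there are at most $K$ exits, so $v_\ell\circ\phi$ takes at most $K(b+1)$ values. This function is nondecreasing along a free path, and it increases at each label divisible by $\ell$.

Let $M(s)-1$ be the largest number of labels that are not $s$-smooth on a free path. Then $M(s)=1$ for $s\geq y$. Let $\ell$ and $s$ be as in (\ref{34}). From any vertex, walk to an exit by the following rule: take a label that is not $s$-smooth if there is one, and otherwise take a label prime to $\ell$. The latter exists by (\ref{34}) and (\ref{kept}). This gives $(*)$ with $b=(M(s)-1)\log_2J_1$. So a free path has at most $KM(s)\log_2J_1$ labels divisible by $\ell$.

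Put $\Lambda=2yK\log_2J_1$. Summing over the relevant primes, which are at most $y$, we obtain
$$M(s)\leq\Lambda M(s^2)\quad(s\geq s_0),\qquad M(\ell-1)\leq\Lambda M(\ell)\quad(5\leq\ell\leq s_0).$$
By (\ref{K}), $M(3)\leq\Lambda^{O(\log\log y)}=\lambda^{o(1)}$.

For the prime $3$, follow a walk given by Lemma \ref{three}. If it reaches a vertex that is not plain, take a label that is not $3$-smooth and start again. If it reaches a binary cycle, keep going round that cycle. Stop at the first exit. At most $M(3)$ rounds are begun, so $(*)$ applies with $\ell=3$ and $b=M(3)(b_0+\log_2J_1)$. Since $b_0\ll yL$, we get $M(2)\leq M(3)+K(b+1)=\lambda^{o(1)}$.
\end{proof}

\begin{prop}\label{half}
The integer $q$ is odd, and $x/2\in V$ for every $x\in V$.
\end{prop}

\begin{proof}
A directed cycle of $H$ consists of at most $K$ edges of $F_1$ and at most $K$ directed paths avoiding $F_1$, each of gain less than $q$. By Proposition \ref{rare} and (\ref{K}), its gain has the form
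$$g=2^ku,\qquad 0\leq k\leq2K\lambda,\qquad u\text{ odd},\qquad\log u\leq\lambda^{o(1)}.$$
Moreover $g>1$ and $g\equiv\pm1\pmod q$.

Let $g=2^ku$ and $g'=2^{k'}u'$ be two such gains. The $(8K+1)^2$ numbers $ak+a'k'$, with integers $0\leq a,a'\leq8K$, lie in $[0,32K^2\lambda]$. So two of them differ by at most $\lambda/2$. This gives a nonzero pair $(a,a')$ with $|a|,|a'|\leq8K$ such that $g^ag'^{a'}$ has height at most $2^{\lambda/2}\exp(\lambda^{o(1)})<q/2$. By (\ref{height}), $g^ag'^{a'}=1$. Hence $g$ and $g'$ have the same prime factors.

Every edge of $H$ lies on a directed cycle. It follows that a prime dividing some label of $H$ divides the gain of every directed cycle of $H$. Let $\ell$ be the largest such prime. If $\ell\geq5$, then by (\ref{34}) and (\ref{kept}) every vertex has an outgoing label prime to $\ell$. These edges contain a directed cycle, which is a contradiction. So all vertices are plain, and Lemma \ref{three} gives a binary cycle. Therefore all the labels of $H$ are powers of $2$. By (\ref{kept}), the label $2$ leaves every vertex.
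\end{proof}

It remains to identify the signs, the modulus and the phases.

\begin{prop}\label{orbit}
There are integers $r,\delta,\gamma$ such that $q=2^r-1$, $P=\{2^a\delta:0\leq a<r\}$, and $z_p=-\ee(2^a\gamma/q)$ for $p=2^a\delta$.
\end{prop}

\begin{proof}
Let $\delta\in P$ represent a vertex of $H$. By Proposition \ref{half}, $2^a\delta\in Q$ for all $a\in\Z$. Put $\sigma_a=\sigma(2^a\delta)$ and $\zeta_a=z(2^a\delta)$. Let $r\geq1$ be least with $2^r\equiv\pm1\pmod q$, and let
$$\Omega=\{\sigma_a2^a\delta:0\leq a<r\}\subseteq P.$$
The sums of the $2^r$ subsets of $\Omega$ are the $\nu\delta$, where $\nu$ runs once through $2^r$ consecutive integers. At most two of these sums vanish modulo $q$, so $2^r<3q$. Also $2^r\geq q-1$, so they miss at most one residue. If $P\setminus\Omega$ had two elements, the negative of one of them would be a subset sum of $\Omega$, and this would give a nonempty proper subset with sum $0$. So $|P\setminus\Omega|\leq1$.

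Suppose that $t/j$ and $t/j'$ lie in $\pm\Omega$, with $1\leq j,j'\leq J$. After exchanging $j$ and $j'$ if necessary, $j\equiv\pm2^aj'\pmod q$ with $0\leq a\leq r/2$. As $2^aj'\leq J\sqrt{3q}<q/2$, we get $j=2^aj'$. Consequently, if $x\in P\setminus\Omega$, all the labels leaving $x$ in $\G$ have the same odd part. This part is not $1$, so their weight is at most $2/3$, contrary to (\ref{out}). Thus $P=\Omega$, and by the same observation all the labels of $\G$ are powers of $2$.

Now (\ref{approx}) at $t=2^a\delta$ reads
$$\sigma_a\zeta_a+\sum_{2\leq2^k\leq J}2^{-k}\sigma_{a-k}\zeta_{a-k}^{2^k}=o(1).$$
Hence both $\sigma_{a-1}\zeta_{a-1}^2$ and $\sigma_{a-2}\zeta_{a-2}^4$ equal $-\sigma_a\zeta_a+o(1)$. Squaring the first relation, with $a-1$ in place of $a$, gives $\zeta_{a-2}^4=\zeta_{a-1}^2+o(1)$. Therefore $\sigma_{a-1}=\sigma_{a-2}$ for all $a$, and so all $\sigma_a$ equal $1$. In particular $2^r\equiv1\pmod q$, and $\nu$ runs from $0$ to $2^r-1$. The subset with $\nu=q$ must be all of $P$, so $q=2^r-1$.

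Finally, (\ref{exact}) gives $\sum_{k=0}^{r-1}\zeta_{a-k}^{2^k}/\sin(2^k\pi/q)=0$. All these sines are positive. The identity $1/\sin2\theta=\cot\theta-\cot2\theta$ gives
$$\sum_{k=1}^{r-1}\frac1{\sin(2^k\pi/q)}=\cot\frac\pi q+\tan\frac\pi{2q}=\frac1{\sin(\pi/q)}.$$
So equality holds in the triangle inequality, and $\zeta_a=-\zeta_{a-1}^2$. Since $\zeta_0^q=-1$ and $q$ is odd, $\zeta_0=-\ee(\gamma/q)$ for an integer $\gamma$. Then $\zeta_a=-\ee(2^a\gamma/q)$.
\end{proof}

Returning to Beatty sequences, we obtain the following theorem.

\begin{thm}\label{layer}
There is an absolute constant $q_0$ with the following property. Let $q$ be the largest denominator among the members of rational density of an exact cover. Suppose that $q\geq q_0$, and that the members of denominator $q$ have distinct densities and form a minimal family. Then these members form by themselves
\begin{itemize}
\item[a)] either a partition of $\Z$ into two Beatty sequences,
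\item[b)] or a Fraenkel cover.
\end{itemize}
\end{thm}

\begin{proof}
Take $P$ and $z_p$ as in Lemma \ref{fourier}. If $P\cap(-P)=\emptyset$, Proposition \ref{orbit} gives b). Otherwise $P=\{p,-p\}$ by minimality, and (\ref{exact}) at $t=p$ gives $\beta_{-p}\equiv-\beta_p\pmod1$. The numbers $np/q+\beta_p$ are never integers, so these two members satisfy (\ref{saw}). Their densities add up to $1$, which gives a).
\end{proof}

For partitions, this shows that a repeated density must already occur at the largest denominator, as in the Mirsky--Newman theorem on arithmetic progressions.

\begin{cor}
Let $\Z$ be partitioned into at least three Beatty sequences of rational densities, with largest denominator $q\geq q_0$. Then either two members of denominator $q$ have the same density, or the partition is a Fraenkel cover.
\end{cor}

\begin{proof}
Every subfamily of a partition is minimal, and no nonempty proper subfamily is an exact cover. Apply Theorem \ref{layer}.
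\end{proof}

Our main result is the Covering Fraenkel Conjecture with at most finitely many exceptions.

\begin{thm}\label{main}
All but finitely many of the minimal exact covers of $\Z$ by at least three Beatty sequences with distinct densities are Fraenkel covers. More precisely, such a cover with $m$ members is a Fraenkel cover if one of its denominators is at least $q_0$, and in particular if $m\geq q_0^2$.
\end{thm}

\begin{proof}
By minimality, no two densities add up to $1$. By Lemma \ref{irr}, all the densities are rational. If the largest denominator is at least $q_0$, Theorem \ref{layer} gives a subfamily which is an exact cover. Its total density is an integer, so it is the whole family. As $m\geq3$, we are in case b).

There are fewer than $q_0^2$ densities with denominator less than $q_0$, and each belongs to finitely many Beatty sequences. So only finitely many families remain, and each has fewer than $q_0^2$ members.
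\end{proof}

\section{Concluding remarks}

Two questions remain open.

The first is whether any exception exists. By \cite{go} and \cite{tz}, a cover with densities other than the predicted ones would have at least six members and multiplicity at least two. All our estimates are effective, but they compare iterated logarithms of $q$, so the small denominators seem to need a different argument.

The second concerns exact covers with distinct densities that are not minimal. Suppose only that no two densities add up to $1$. Must the numerators of the largest denominator still contain, up to signs, a whole orbit of multiplication by $2$? Our proof of Proposition \ref{half} uses minimality in two places only: in Lemma \ref{energy}, and for the agreement of the signs in Lemma \ref{ends}.

\begin{thebibliography}{99}

\bibitem{agh} E. Altman, B. Gaujal, A. Hordijk, Balanced sequences and optimal routing, \emph{J. ACM} 47 (2000).

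\bibitem{bv} J. Bar\'at, P. P. Varj\'u, Partitioning the positive integers to seven Beatty sequences, \emph{Indag. Math.} 14 (2003).

\bibitem{bff} M. A. Berger, A. Felzenbaum, A. S. Fraenkel, New results for covering systems of residue sets, \emph{Bull. Amer. Math. Soc.} 14 (1986).

\bibitem{cdg} F. R. K. Chung, P. Diaconis, R. L. Graham, Random walks arising in random number generation, \emph{Ann. Probab.} 15 (1987).

\bibitem{eh} P. Erd\H{o}s, H. Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} 9 (1964), 149--159.

\bibitem{af} A. S. Fraenkel, Complementing and exactly covering sequences, \emph{J. Combin. Theory Ser. A} 14 (1973), 8--20.

\bibitem{gvy} N. Garg, V. V. Vazirani, M. Yannakakis, Approximate max-flow min-(multi)cut theorems and their applications, \emph{SIAM J. Comput.} 25 (1996).

\bibitem{rg} R. L. Graham, Covering the positive integers by disjoint sets of the form $\{[n\alpha+\beta]:n=1,2,\dots\}$, \emph{J. Combin. Theory Ser. A} 15 (1973), 354--358.

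\bibitem{go} R. Graham, K. O'Bryant, A discrete Fourier kernel and Fraenkel's tiling conjecture, \emph{Acta Arith.} 118 (2005), 283--304.

\bibitem{ph} P. Hegarty, On $m$-covering families of Beatty sequences with irrational moduli, arXiv:1008.2295.

\bibitem{lr} T. Leighton, S. Rao, Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms, \emph{J. ACM} 46 (1999).

\bibitem{mh} M. Morse, G. A. Hedlund, Symbolic dynamics II. Sturmian trajectories, \emph{Amer. J. Math.} 62 (1940), 1--42.

\bibitem{pv} G. Paquin, L. Vuillon, A characterization of balanced episturmian sequences, arXiv:math/0611576.

\bibitem{tz} H. Tan, Y. Zhang, A proof of Fraenkel's conjecture, arXiv:2609.01570.

\bibitem{rt} R. Tijdeman, Fraenkel's conjecture for six sequences, \emph{Discrete Math.} 222 (2000).

\end{thebibliography}

\end{document}
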